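\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Alg}{{\rm A}^1_+(\mathbb C_+)}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[On a short proof of the rates in Euler's formula]
{On a short proof of the rates in Euler's formula for $C_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gomilko and Tomilov on convergence rates
in Euler's formula on ranges of generalized Stieltjes functions.
The error kernel has integral zero, so only its negative part has to be estimated,
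and one application of $e^{-y}\ge 1-y$ does this.
No interpolation is used, and the constant drops from $12$ to $6$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $-A$ generates a $C_0$-semigroup on a complex Banach space $X$, and that
\[
M:=\sup_{t\ge 0}\|e^{-tA}\|<\infty .
\]
Applied to the Cauchy problem $x'=-Ax$, $x(0)=x_0$, on $[0,t]$, the backward Euler method with $n$ steps
replaces the solution $e^{-tA}x_0$ by $(1+tA/n)^{-n}x_0$. Euler's formula says that the error
\[
\Delta_{n,t}(A):=\left(1+\frac{t}{n}A\right)^{-n}-e^{-tA},\qquad n\in\mathbb N,\quad t>0,
\]
tends to zero strongly as $n\to\infty$. To get a rate one has to restrict the initial data.
The following results are known. In the second of them, $\mathcal S_2$ is the class of
generalized Stieltjes functions of order two, defined in Section \ref{stieltjes}.

\begin{theorem}\label{known}
Let $A$ and $M$ be as above, and let $n\in\mathbb N$ and $t>0$.
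\begin{itemize}
\item[(i)] \cite[Theorem 4]{BT}, \cite[Theorem 1.7]{FNW} For $k=2$ and $k=1$, respectively,
\[
\|\Delta_{n,t}(A)x\|\le c\,(t/\sqrt n)^k\|A^kx\|,\qquad x\in\dom(A^k),
\]
with $c$ independent of $n$, $t$ and $x$.
\item[(ii)] \cite[Theorem 5.1]{GT13} If $A$ has dense range and $f\in\mathcal S_2$, then
\[
\|f(A)\Delta_{n,t}(A)\|\le 12Mf(\sqrt n/t).
\]
Consequently $\|\Delta_{n,t}(A)f(A)y\|\le 12Mf(\sqrt n/t)\|y\|$ for $y\in\dom(f(A))$,
and {\rm (i)} extends to all real exponents in $(0,2]$.
\end{itemize}
\end{theorem}

Estimates on interpolation spaces between $X$ and $\dom(A^2)$ had been obtained by Kov\'acs \cite{Kov}.
Part (ii) is the main theorem of Gomilko and Tomilov \cite{GT13}, and it is our subject.
They reduce it to an $L^1$-bound for the inverse Laplace transform $q_\tau$ of
$\Delta_{n,t}(z)(z+\tau)^{-2}$, $\tau\ge0$. They then split $q_\tau$ into several integrals,
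which are estimated in an appendix. A separate computation shows that $f(A)$ is well defined.

The shortest earlier route that we know is in a later paper of the same authors \cite{GT14}.
There the kernel $q_0$ is computed, shown to be positive and integrated \cite[Proposition 4.4]{GT14}.
The norms of the multipliers $(z+\tau)^{-2}$ and $z^2(z+\tau)^{-2}$ are then estimated, and an
interpolation principle \cite[Theorem 4.2]{GT14} passes from the bounds for $\Delta_{n,t}$ and
$z^{-2}\Delta_{n,t}$ to a bound for $f\Delta_{n,t}$. This gives (ii) with $8$ in place of $12$.
The approach was extended in \cite{GKT}, where the constant for fractional powers is lowered to $4$.

We replace all of these steps by one pointwise inequality. For $\tau>0$ the kernel $q_\tau$ has integral zero,
so its norm is twice the integral of its negative part. The negative part is controlled, for small
and large $\tau$ at once, by putting a parabola under the graph of $\max\{v,0\}e^{-\tau v}$.
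Thus there is no endpoint norm to compute, no multiplier to estimate and nothing to interpolate.
The existence of $f(A)$ needs no separate computation either, because the difference of two Euler
errors is a regularizer for $f$. We obtain (ii) for every $f\in\mathcal S_2$ with the constant $6$.
The proof consists of Lemma \ref{key}, Fubini's theorem and the product rule of the functional calculus.

The functional calculus setting and the reduction to the kernels $q_\tau$ are taken from \cite{GT13}.
Treating exponential formulas through the moments of a probability measure goes back at least to
Chung \cite{Chung}; see also \cite{Pf} and \cite{GKT}. Comparison with a parabola under a positive
integral is the classical device of Korovkin \cite{Kor}, and passing to the negative part is
the device behind Scheff\'e's lemma \cite{Sch}. Our contribution is their combination in
Lemma \ref{key}, together with the regularizer in Corollary \ref{reg}.

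\section{Preliminaries and notations}

We write $\mathbb R_+=[0,\infty)$ and $\mathbb C_+=\{z:\operatorname{Re}z>0\}$, and use $\dom$ and $\ran$
for the domain and the range of an operator. The Laplace transform of a measure or a function on
$\mathbb R_+$ is denoted by $\mathcal L$, and $\delta_t$ is the unit mass at $t$.

Given $n\in\mathbb N$ and $t>0$, we always put
\[
\lambda:=\frac{\sqrt n}{t},\qquad
\gamma(ds):=\frac{(n/t)^n}{(n-1)!}\,s^{n-1}e^{-ns/t}\,ds,\quad s\ge0 .
\]
The gamma distribution $\gamma$ has mean $t$ and variance $t^2/n$, that is,
\begin{equation}\label{moments}
\int_0^\infty\gamma(ds)=1,\quad \int_0^\infty(t-s)\,\gamma(ds)=0,\quad
\int_0^\infty(t-s)^2\,\gamma(ds)=\lambda^{-2}.
\end{equation}
Its Laplace transform is $(1+tz/n)^{-n}$, so
\begin{equation}\label{delta}
\Delta_{n,t}(z):=(1+tz/n)^{-n}-e^{-tz}=\mathcal L(\gamma-\delta_t)(z),\qquad z\in\mathbb C_+ .
\end{equation}

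We also note that
\begin{equation}\label{trap}
1-e^{-y}\le\frac{2y}{2+y},\qquad y\ge0.
\end{equation}
This is a rearrangement of the trapezoid bound $\int_0^ye^{-s}\,ds\le y(1+e^{-y})/2$.

\section{Functional calculus}

The facts in this section are standard; see \cite[Chapter XV]{HP} and \cite[Chapters 1 and 3]{Haase}.

Let $\Alg$ be the Banach algebra of the functions $F=\mathcal L\nu$, where $\nu$ is a finite complex
measure on $\mathbb R_+$, with the norm $\|F\|:=|\nu|(\mathbb R_+)$. The Hille--Phillips calculus
$F(A)x:=\int_0^\infty e^{-sA}x\,\nu(ds)$ is an algebra homomorphism, and
\begin{equation}\label{hp}
\|F(A)\|\le M\|F\|.
\end{equation}
It sends $(s+z)^{-1}$ to $(s+A)^{-1}$ for $s>0$, and hence sends the function \eqref{delta} to the operator
$\Delta_{n,t}(A)$ of the Introduction.

A holomorphic function $g$ on $\mathbb C_+$ is called \emph{regularizable} if there is $\rho\in\Alg$ such that
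$\rho g\in\Alg$ and $\rho(A)$ is injective. The closed operator $g(A):=\rho(A)^{-1}(\rho g)(A)$ is then the
same for all such regularizers $\rho$. For regularizable $g$ and $F\in\Alg$ one has the product rule
\begin{equation}\label{product}
F(A)g(A)\subset g(A)F(A)=(Fg)(A).
\end{equation}

If $\varphi$ is a Bernstein function, then $\varphi(z)/(1+z)\in\Alg$ by \cite[Lemma 2.5]{GHT}.
Hence $(1+z)^{-2}$ regularizes any product of two Bernstein functions. This applies to
$z^\alpha=(z^{\alpha/2})^2$, $0<\alpha\le2$, and the resulting operator is the fractional power $A^\alpha$.

Finally, if $A$ has dense range, then it is injective. Indeed, the operators $s(s+A)^{-1}$, $s>0$, are
uniformly bounded and, as $s\to0+$, tend to zero on $\ran(A)$, hence on all of $X$; but they fix the kernel of $A$.

\section{Generalized Stieltjes functions}\label{stieltjes}

The class $\mathcal S_2$ consists of the functions
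\begin{equation}\label{rep}
f(z)=a+\int_{\mathbb R_+}\frac{\mu(d\tau)}{(z+\tau)^2},\qquad z\in\mathbb C_+,
\end{equation}
where $a\ge0$ and $\mu$ is a positive Radon measure with $\int_{\mathbb R_+}(1+\tau)^{-2}\mu(d\tau)<\infty$.
It contains $z^{-\alpha}$ for $0<\alpha\le2$: take $\mu=\delta_0$ if $\alpha=2$, and a multiple of
$\tau^{1-\alpha}\,d\tau$ otherwise.

Fix $n\in\mathbb N$ and $t>0$. For $\tau\ge0$ and $u\in\mathbb R$ put
\begin{equation}\label{kernel}
m_\tau(u):=\max\{u,0\}\,e^{-\tau u},\qquad
q_\tau(u):=\int_0^\infty m_\tau(u-s)\,\gamma(ds)-m_\tau(u-t).
\end{equation}
The function $q_\tau(u)$ vanishes for $u\le0$, and is continuous in $(\tau,u)$ by dominated convergence.
Since $\mathcal Lm_\tau=(z+\tau)^{-2}$ and $q_\tau=(\gamma-\delta_t)*m_\tau$, we have
\begin{equation}\label{laplace}
(\mathcal Lq_\tau)(z)=\frac{\Delta_{n,t}(z)}{(z+\tau)^2},\qquad z\in\mathbb C_+ .
\end{equation}

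\begin{lemma}\label{key}
For every $\tau\ge0$,
\begin{equation}\label{keybound}
\|q_\tau\|_{L^1}\le\frac{4}{2\lambda^2+\tau^2}\le\frac{6}{(\lambda+\tau)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau>0$. For $v\ge0$ and $h\in\mathbb R$,
\begin{equation}\label{parabola}
m_\tau(v+h)\ge(v+h)(1-\tau h)\,e^{-\tau v}.
\end{equation}
If $v+h\ge0$, this follows from $e^{-\tau h}\ge1-\tau h$. If $v+h<0$, then $h<0$ and the right-hand side is negative.

Put $h=t-s$ in \eqref{parabola} and integrate against $\gamma(ds)$. By \eqref{moments}, the right-hand side becomes
$(v-\tau\lambda^{-2})e^{-\tau v}$, so
\[
q_\tau(t+v)\ge-\tau\lambda^{-2}e^{-\tau v},\qquad v\ge0 .
\]
Clearly also $q_\tau(t+v)\ge-m_\tau(v)$ for all $v\in\mathbb R$.
Hence the negative part $q_\tau^-$ vanishes on $(-\infty,t]$, and
$q_\tau^-(t+v)\le\min\{v,\tau\lambda^{-2}\}e^{-\tau v}$ for $v\ge0$.

Both terms in the definition of $q_\tau$ have integral $\tau^{-2}$, so $\int q_\tau=0$. Therefore
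\[
\|q_\tau\|_{L^1}=2\int q_\tau^-\le2\int_0^\infty\min\{v,\tau\lambda^{-2}\}\,e^{-\tau v}\,dv
=\frac{2\bigl(1-e^{-\tau^2/\lambda^2}\bigr)}{\tau^2}.
\]
Now \eqref{trap} gives the first inequality in \eqref{keybound}, and Fatou's lemma extends it to $\tau=0$.
The second inequality is equivalent to $(2\lambda-\tau)^2\ge0$.
\end{proof}

Integration in $\tau$ yields \cite[Theorem 4.6]{GT13}, with half the constant.

\begin{theorem}\label{algebra}
For all $f\in\mathcal S_2$, $n\in\mathbb N$ and $t>0$, the function $f\Delta_{n,t}$ lies in $\Alg$, and
\[
\|f\Delta_{n,t}\|\le6f(\sqrt n/t).
\]
\end{theorem}

\begin{proof}
Let $f$ be given by \eqref{rep}. By Lemma \ref{key} and Fubini's theorem,
$q:=\int_{\mathbb R_+}q_\tau\,\mu(d\tau)$ is defined almost everywhere, and $\|q\|_{L^1}\le6(f(\lambda)-a)$.
By \eqref{laplace} and Fubini's theorem again, $f\Delta_{n,t}=a\Delta_{n,t}+\mathcal Lq$.
It remains to note that $\|\Delta_{n,t}\|\le2$ by \eqref{delta}.
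\end{proof}

\begin{corollary}\label{reg}
If $A$ is injective, then every $f\in\mathcal S_2$ is regularizable.
\end{corollary}

\begin{proof}
Take
\[
\rho(z):=\Delta_{1,2}(z)-\Delta_{2,2}(z)=\frac1{1+2z}-\frac1{(1+z)^2}=\frac{z^2}{(1+2z)(1+z)^2}.
\]
Then $\rho f\in\Alg$ by Theorem \ref{algebra}, and $\rho(A)=(1+2A)^{-1}[A(1+A)^{-1}]^2$ is injective.
\end{proof}

\begin{remark}
The proofs of Lemma \ref{key} and Theorem \ref{algebra} use nothing about $\gamma$ except \eqref{moments}.
So $\|(\mathcal L\nu-e^{-tz})f\|\le6f(1/\sigma)$ for every $f\in\mathcal S_2$ and every probability measure $\nu$
on $\mathbb R_+$ with mean $t$ and variance $\sigma^2\in(0,\infty)$.
This covers the approximations with finite variance studied in \cite{GT14} and \cite{GKT}.
\end{remark}

\section{Main results}

We can now prove \cite[Theorem 5.1]{GT13}, with $6$ in place of $12$.

\begin{theorem}\label{main}
Suppose that $-A$ generates a $C_0$-semigroup on a Banach space $X$ with
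$M=\sup_{t\ge0}\|e^{-tA}\|<\infty$, and that $A$ has dense range.
Let $f\in\mathcal S_2$, $n\in\mathbb N$ and $t>0$. Then $\Delta_{n,t}(A)$ maps $X$ into $\dom(f(A))$, and
\begin{align}
\|f(A)\Delta_{n,t}(A)x\|&\le6Mf(\sqrt n/t)\,\|x\|,&&x\in X,\label{main1}\\
\|\Delta_{n,t}(A)f(A)y\|&\le6Mf(\sqrt n/t)\,\|y\|,&&y\in\dom(f(A)).\label{main2}
\end{align}
Moreover, for $0<\alpha\le2$,
\begin{equation}\label{main3}
\|\Delta_{n,t}(A)x\|\le6M\left(\frac t{\sqrt n}\right)^{\alpha}\|A^\alpha x\|,\qquad x\in\dom(A^\alpha).
\end{equation}
\end{theorem}

\begin{proof}
Since $A$ is injective, $f(A)$ is defined by Corollary \ref{reg}. By \eqref{product},
\[
\Delta_{n,t}(A)f(A)\subset f(A)\Delta_{n,t}(A)=(f\Delta_{n,t})(A).
\]
By Theorem \ref{algebra} and \eqref{hp}, the last operator is defined on all of $X$ and has norm at most
$6Mf(\sqrt n/t)$. This proves \eqref{main1} and \eqref{main2}.
For $x\in\dom(A^\alpha)$, \eqref{product} gives $\Delta_{n,t}(A)x=(z^{-\alpha}\Delta_{n,t})(A)A^\alpha x$,
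and \eqref{main3} follows from Theorem \ref{algebra} with $f=z^{-\alpha}$.
\end{proof}

The two further rate estimates of \cite[Section 5]{GT13} follow as well. Neither needs an assumption on the range of $A$.
For the first, recall that a Stieltjes function has the form $a+\int_{\mathbb R_+}(z+\tau)^{-1}\mu(d\tau)$
with $a\ge0$, $\mu\ge0$ and a convergent integral.
In \cite[Corollary 5.3]{GT13} the estimate is obtained by passing to $A+\delta$ and letting $\delta\to0$.
We use the product rule instead, as is done for fractional powers in \cite{GKT}.

\begin{corollary}\label{nodense}
Suppose that $-A$ generates a $C_0$-semigroup bounded by $M$. Let $f=f_1f_2$, where $f_1$ and $f_2$ are nonzero
Stieltjes functions, and let $g=1/f$. Then for all $n\in\mathbb N$ and $t>0$,
\[
\|\Delta_{n,t}(A)x\|\le6M\frac{\|g(A)x\|}{g(\sqrt n/t)},\qquad x\in\dom(g(A)).
\]
In particular, \eqref{main3} holds whether or not $A$ has dense range.
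\end{corollary}

\begin{proof}
We have $f\in\mathcal S_2$, because
\[
\frac1{z+\tau}=\int_\tau^\infty\frac{ds}{(z+s)^2},\qquad
\frac1{(z+\tau_1)(z+\tau_2)}=\int_0^1\frac{d\theta}{(z+\theta\tau_1+(1-\theta)\tau_2)^2}.
\]
The reciprocal of a nonzero Stieltjes function is a Bernstein function \cite[Theorem 7.3]{SSV}, so $g$ is regularizable.
By \eqref{product}, $\Delta_{n,t}(A)x=(f\Delta_{n,t})(A)g(A)x$, and we apply Theorem \ref{algebra} and \eqref{hp}.
For \eqref{main3} take $f_1=f_2=z^{-\alpha/2}$.
\end{proof}

The second estimate concerns Komatsu's spaces. We deduce it as in \cite[Theorem 5.4]{GT13}, where the constant is $8$.

\begin{corollary}
Suppose that $-A$ generates a $C_0$-semigroup bounded by $M$, and let $0<\alpha\le2$. Then for all $x\in X$, $n\in\mathbb N$ and $t>0$,
\[
\|\Delta_{n,t}(A)x\|\le6M\left(\frac t{\sqrt n}\right)^{\alpha}\sup_{s>0}\,s^\alpha\|[A(s+A)^{-1}]^2x\|.
\]
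\end{corollary}

\begin{proof}
Up to sign, $(e^{-sz}-e^{-tz})/z$ is the Laplace transform of the indicator of the interval between $s$ and $t$. Hence
$\|z^{-1}\Delta_{n,t}\|\le\int_0^\infty|t-s|\,\gamma(ds)\le\lambda^{-1}$ by \eqref{moments}.
Lemma \ref{key} with $\tau=0$ gives $\|z^{-2}\Delta_{n,t}\|\le2\lambda^{-2}$.
So $F:=(1+\lambda/z)^2\Delta_{n,t}$ has norm at most $2+2+2$, and
$\Delta_{n,t}(A)x=F(A)[A(\lambda+A)^{-1}]^2x$.
\end{proof}

\section{Optimality of rates}

The rate in Theorem \ref{main} is known to be optimal. Let $f$ be a product of two Stieltjes functions,
let $A$ have dense range, and suppose that for each $s\ge0$ one of the points $\pm is$ lies in the spectrum of $A$.
Then, by \cite[Theorem 6.3]{GT13},
\[
\|f(A)\Delta_{n,t}(A)\|\ge\frac12\left(1-\frac1{\sqrt2}\right)f(\sqrt n/t).
\]
This is a short consequence of the spectral inclusion theorem, and we do not reprove it.
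We only add that the constant $6$ is within a factor $3$ of the best one, which we do not determine.

\begin{example}
Let $X=C_0(\mathbb R_+)$ and $e^{-sA}u=u(\cdot+s)$, so that $M=1$.
The range of $A$ is dense, since it contains $u-e^{-sA}u$, which tends to $u$ as $s\to\infty$.
We have $(\Delta_{n,t}(A)u)(0)=\int u\,d(\gamma-\delta_t)$, and the measures $\gamma$ and $\delta_t$ are mutually singular.
Thus $\|\Delta_{n,t}(A)\|=2$. Taking $f\equiv1$, we see that \eqref{main1} fails with any constant smaller than $2$.
\end{example}

\end{document}
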